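# Solutions of bounded energy to the Lin–Ni problem in convex domains of dimension $n\ge7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every dimension $n\ge7$, the critical Lin–Ni conjecture is false even for solutions of uniformly bounded energy, and even in convex domains. Druet, Robert and Wei showed that it is true under an energy bound when the mean curvature $H$ of the boundary is positive. We show that $H>0$ cannot be relaxed to $H\geq0$ or to strict convexity. In the convex body $\{|x'|^4+x_n^2<1\}$, every multiple of the energy of a half-bubble occurs as a limit. We also give a smooth convex domain in which, for each value of the parameter, there is a noncompact sequence of solutions of bounded energy. The proofs use a Lyapunov–Schmidt reduction in which the mean value of the solution is determined by an $L^p$ estimate.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ ($n\ge3$) be a smooth bounded connected domain with outer normal $\nu$, let $\mu>0$, and set $p:=\frac{n+2}{n-2}$. We study the critical Neumann problem
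$$-\Delta u+\mu u=u^p,\quad u>0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
It always has the constant solution $\mu^{(n-2)/4}$. For subcritical exponents the constant is the only solution when $\mu$ is small [LNT], and Lin and Ni [LN] conjectured that the same is true for (1.1).

The unrestricted conjecture is now understood. Let $H$ be the mean curvature of $\partial\Omega$, with $H=1$ for the unit ball. For $n=3$ the conjecture holds in convex domains [Z], and Yang and Zhang [YZ] proved that it holds if and only if $H\ge0$. It fails in every domain for $n=5$ [RW] and for $n=4,6$ [WXY]. For $n\ge7$ it fails in certain symmetric domains [WWY1, WWY2] and, by recent work, in every domain [YZ, WZ].

The counterexamples for $n\le 6$ consist of a fixed number of bubbles. Those for $n\ge7$ use the number of bubbles as a large parameter and come with no energy bound. This distinction is captured by the following property of $\Omega$.

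> **(LN)** For every $\Lambda>0$ there is $\mu_\Lambda>0$ such that, for $0<\mu<\mu_\Lambda$, every solution of (1.1) with $\int_\Omega u^{p+1}\le\Lambda$ is constant.

The results just quoted decide (LN) for $3\le n\le6$. For $n\ge7$, Druet, Robert and Wei [DRW, Theorems 1 and 2] proved that solutions of bounded energy can concentrate, as $\mu\to0$, only at boundary points where $H\le0$, and that (LN) holds if $H>0$ on $\partial\Omega$. To our knowledge, no domain of dimension $n\geq 7$ was known in which (LN) fails. Does (LN) then hold in all domains of dimension $n\ge7$? Does it hold at least when $H\ge0$, as it does for $n=3$, or when $\Omega$ is convex?

We show that the answer to each question is no. The main obstacle comes from integrating (1.1), which gives
$$\mu\int_\Omega u=\int_\Omega u^p,\qquad\text{and hence}\qquad\int_\Omega u^p\le|\Omega|\,\mu^{\frac{n+2}4}. \tag{1.2}$$
A bubble of scale $\delta$ contributes about $\delta^{(n-2)/2}$ to $\int_\Omega u^p$, so only scales $\delta\lesssim\mu^{\frac{n+2}{2(n-2)}}$ are possible. At such a scale, the contribution $\mu\delta^2$ of the linear term to the energy has to be balanced. At a flat boundary point the first geometric contribution is a multiple of $-\Delta_{\partial\Omega}H\,\delta^3$. This leads to $\delta\sim\mu$, which is much smaller than the bound above exactly when $n>6$.

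To state our results, let $\mathrm{II}$ be the second fundamental form of $\partial\Omega$ and put
$$U_{\delta,\xi}(x):=\alpha_n\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{n-2}2},\qquad \alpha_n:=[n(n-2)]^{\frac{n-2}4},\qquad U:=U_{1,0},\qquad \mathfrak A:=\int_{\mathbb R^n}U^{p+1}.$$
These functions solve $-\Delta U_{\delta,\xi}=U_{\delta,\xi}^p$ in $\mathbb R^n$.

**Theorem 1.1.** *Let $n\ge7$. Suppose that a nonempty compact set $K\subset\partial\Omega$ has a compact neighborhood $N$ in $\partial\Omega$ such that*

1. *$H=0$ on $K$ and $H>0$ on $N\setminus K$;*
2. *$|\mathrm{II}|\le CH$ on $N$ for some constant $C$;*
3. *$\Delta_{\partial\Omega}H>0$ on $K$.*

*Then, for all small $\mu>0$, problem (1.1) has a solution $u_\mu$ such that, as $\mu\to0$,*
$$\|u_\mu-U_{\delta_\mu,\xi_\mu}\|_{H^1(\Omega)}\to0,\qquad \frac{\delta_\mu}\mu\to\lambda_*,\qquad\operatorname{dist}(\xi_\mu,K)\to0,$$
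*where $\xi_\mu\in\partial\Omega$ and $\lambda_*>0$ is given by (5.1). In particular, $\int_\Omega u_\mu^{p+1}\to\mathfrak A/2$ and (LN) fails.*

Condition 2 is automatic in a convex domain. There, one isolated zero of $H$ with $\Delta_{\partial\Omega}H>0$ is enough, and no symmetry is needed. This makes the hypothesis of [DRW] sharp in the following sense.

**Corollary 1.2.** *Let $n\ge7$ and let $\Omega$ be smooth, bounded and convex. Then (LN) holds in all smooth convex domains sufficiently $C^\infty$-close to $\Omega$ if and only if $H>0$ on $\partial\Omega$.*

By the bubble decomposition (see [DRW]), a finite limit of $\int_\Omega u^{p+1}$ along nonconstant solutions with $\mu\to0$ must be a positive integer multiple of $\mathfrak A/2$. All these values occur in one algebraic convex body. Write $x=(x',x_n)$ and
$$\Omega_m:=\{x\in\mathbb R^n:\ |x'|^{2m}+x_n^2<1\}.$$

**Theorem 1.3.** *Let $n\ge7$, $\Omega=\Omega_2$ and $k\ge1$. For all small $\mu>0$, problem (1.1) has a solution $u_\mu$ such that, as $\mu\to0$,*
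$$\Big\|u_\mu-\sum_{i=1}^kU_{\delta_\mu,\xi_{i,\mu}}\Big\|_{H^1(\Omega)}\to0,\qquad\int_\Omega u_\mu^{p+1}\to\frac{k\,\mathfrak A}2,$$
*with $\delta_\mu\to0$ and $\partial\Omega\ni\xi_{i,\mu}\to-e_n$. For $k\ge2$, the points form a regular polygon of radius comparable to $\mu^{\frac{n-3}{n-6}}$, and $\delta_\mu$ is comparable to $\mu^{\frac n{n-6}}$.*

*If $n\in\{7,8,9\}$ and $k\geq2$, the same conclusion holds in $\Omega_3$, with different rates.*

In $\Omega_3$ the function $\Delta_{\partial\Omega}H$ vanishes at the zeros of $H$. Thus condition 3 is not necessary for the failure of (LN). If the boundary is allowed to be infinitely flat at a point, even the smallness of $\mu$ becomes irrelevant.

**Theorem 1.4.** *Let $n\ge7$. There is a smooth, bounded, strictly convex domain $\Omega\subset\mathbb R^n$ in which, for every $\mu>0$, problem (1.1) has a sequence of solutions $u_j$ with*
$$\int_\Omega u_j^{p+1}\to\frac{\mathfrak A}2,\qquad\max_{\overline\Omega}u_j\to\infty.$$

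Several ingredients come from earlier work. The first-order curvature expansion goes back to [AM]. Adding a constant to the bubbles to account for (1.2) is done in [RW, WXY, YZ]. The linear theory on functions of zero average follows [PST, Section 3.1]. The balance between curvature and interaction in a cluster appears in [LWW, WY], for $\mu\to\infty$ near a positive local minimum of $H$. The domain in Theorem 1.4 uses a sequence of shrinking perturbations, as in [BM] for the Yamabe problem.

The additional difficulty here is that the constant mode has stiffness only $\mu$, while the nonlinearity is not $C^2$. For large $n$, the usual $H^1$ bound on the remainder is too weak to control this mode. We prove an $L^p$ bound which suffices whenever $\delta\ll\mu^{\frac{n+2}{2(n-2)}}$, that is, in essentially the whole range allowed by (1.2).

Section 2 fixes the notation and the ansatz. Section 3 reduces (1.1) to a problem in finite dimensions, and Section 4 expands the reduced functional. The theorems are proved in Section 5, and Section 6 lists some remaining questions. Elementary estimates for bubbles are collected in Appendix A.

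## 2. Preliminaries and the ansatz

From now on $n\ge7$, so $1<p<2$. We write $|v|_r$ for the norm of $L^r(\Omega)$, $\bar v$ for the mean of $v$, and $\|v\|:=|\nabla v|_2$. On functions of zero mean, $\|\cdot\|$ is equivalent to the $H^1$ norm. It therefore controls the norms of $L^{p+1}(\Omega)$ and $L^{2(n-1)/(n-2)}(\partial\Omega)$, whose dual exponents are
$$\ell:=\frac{2n}{n+2},\qquad \ell_\partial:=\frac{2(n-1)}n.$$

Let $f(v):=v_+^p$ and
$$J(v)=J_\mu(v):=\frac12\int_\Omega(|\nabla v|^2+\mu v^2)-\frac1{p+1}\int_\Omega v_+^{p+1},\qquad v\in H^1(\Omega).$$
Since $|f'(v)-f'(w)|\le p|v-w|^{p-1}$, this functional is $C^2$ and
$$\big|(J''(v)-J''(w))[\phi,\psi]\big|\le C|v-w|_{p+1}^{p-1}\|\phi\|_{H^1}\|\psi\|_{H^1}. \tag{2.1}$$
A critical point of $J$ is nonnegative, as one sees by testing with its negative part, and it is a classical solution by [C]. If it is not zero, it solves (1.1) by the maximum principle.

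We use the nondegeneracy of $U$ [BE]: every solution in $\mathcal D^{1,2}(\mathbb R^n)$ of $-\Delta v=pU^{p-1}v$ is a linear combination of $\partial_\delta U_{\delta,0}|_{\delta=1}$ and $\partial_1U,\dots,\partial_nU$.

**Lemma 2.1.** *Define $s$ by $\frac1s=\frac1p+\frac2n$. Let $\mu>0$, $c\in\mathbb R$ and $h\in L^\ell(\Omega)$. If $v\in H^1(\Omega)$ is a weak solution of $-\Delta v+\mu v=h+c$ with $\partial_\nu v=0$, then*
$$|v-\bar v|_p\le C|h|_s,$$
*where $C$ depends only on $\Omega$.*

*Proof.* We have $s=\frac{n(n+2)}{n^2+4}\in(1,\ell)$. The function $w=v-\bar v$ solves $-\Delta w+\mu w=h-\bar h$. The Neumann resolvent $\mu(-\Delta+\mu)^{-1}$ preserves positivity, constants and integrals, so it is a contraction on $L^s$. Hence $|\Delta w|_s\le2|h-\bar h|_s$. The $W^{2,s}$ estimate for the Neumann problem on functions of zero mean [ADN] and the embedding $W^{2,s}\subset L^p$ give the claim. ∎

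For $\xi\in\partial\Omega$, take orthonormal coordinates centered at $\xi$, with the $x_n$-axis along the inner normal. In a cylinder $\{|x'|<r_0,\ |x_n|<r_0\}$, with $r_0$ independent of $\xi$, the domain is $\{x_n>g_\xi(x')\}$. Here $|g_\xi|<r_0$, the derivatives of $g_\xi$ are bounded uniformly in $\xi$, and
$$g_\xi(0)=0,\qquad\nabla g_\xi(0)=0,\qquad D^2g_\xi(0)=\mathrm{II}(\xi).$$
The quantity $T(\xi):=\Delta^2g_\xi(0)$ is independent of the tangent frame and is smooth in $\xi$.

If $\mathrm{II}(\xi)=0$, then $\nabla g_\xi=O(|x'|^2)$. In that case $(n-1)H=\Delta g_\xi+O(|x'|^5)$, and the induced metric is Euclidean up to $O(|x'|^4)$. Thus
$$T(\xi)=(n-1)\Delta_{\partial\Omega}H(\xi)\qquad\text{if }\mathrm{II}(\xi)=0. \tag{2.2}$$

### 2.1. The ansatz

Fix $k\ge1$ and $\bar\mu>0$, and let $\mu\in(0,\bar\mu]$. For $z=(\delta_i,\xi_i)_{i=1}^k\in((0,\infty)\times\partial\Omega)^k$, set
$$\delta:=\max_i\delta_i,\qquad d:=\min_{i\ne j}|\xi_i-\xi_j|,\qquad q:=\frac\delta d,\qquad\sigma:=\delta^{\frac{n-2}{2p}},\qquad\kappa:=\frac{\sigma^{p-1}}\mu=\frac{\delta^{\frac{2(n-2)}{n+2}}}\mu.$$
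If $k=1$, all terms involving $d$ or $q$ are omitted. The admissible parameters form the open set
$$\mathcal P_\mu(\eta):=\{z:\ \delta_i>\delta/2\text{ for all }i,\ \ q+\kappa<\eta\}.$$

Constants $C$ depend only on $\Omega$, $k$ and $\bar\mu$. In Sections 2–4 and Appendix A, $o(1)$ denotes a quantity that tends to zero as $\eta\to0$, uniformly in $\mu$ and $z$. In particular, $\delta=o(1)$.

Let $U_i:=U_{\delta_i,\xi_i}$ and $W:=\sum_iU_i$. Choose local orthonormal tangent frames $\tau_1,\dots,\tau_{n-1}$ on $\partial\Omega$, and define
$$D_{i0}:=\delta_i\partial_{\delta_i},\qquad D_{il}:=\delta_i\,\tau_l\cdot\nabla_{\xi_i}\quad(1\le l\le n-1),$$
$$Z_{il}:=D_{il}U_i,\qquad Y_{il}:=-\Delta Z_{il}=pU_i^{p-1}Z_{il}\quad(0\le l\le n-1).$$
The $Z_{il}$ are bounded in $H^1(\Omega)$, and direct differentiation gives
$$|Z_{il}|\le CU_i,\qquad|Y_{il}|+|D_{jl'}Y_{il}|\le CU_i^p. \tag{2.3}$$

We seek solutions of the form $u=W+t+\phi$, where $t\in\mathbb R$ and $\phi$ belongs to
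$$E_z:=\Big\{\phi\in H^1(\Omega):\ \int_\Omega\phi=0,\ \int_\Omega Y_{il}\,\phi=0\text{ for all }i,l\Big\}.$$

Apply the $1+kn$ functionals defining $E_z$ to the functions $1$ and $Z_{il}$. By (A.1) and (A.5), the resulting matrix is a fixed invertible diagonal matrix plus $o(1)$. Hence, for small $\eta$, every $\psi\in H^1(\Omega)$ can be written as
$$\psi=\psi^\perp+a_0+\sum_{i,l}a_{il}Z_{il},\qquad\psi^\perp\in E_z,\qquad\|\psi^\perp\|+|a_0|+\sum_{i,l}|a_{il}|\le C\|\psi\|_{H^1}. \tag{2.4}$$

## 3. Reduction to a finite-dimensional problem

Put
$$\varepsilon:=\delta\sum_i|\mathrm{II}(\xi_i)|+\delta^2+q^{\frac{n+2}2}.$$
The goal of this section is the following statement.

**Proposition 3.1.** *There is $\eta>0$ such that, for each $\mu\in(0,\bar\mu]$, there is a $C^1$ map $z\mapsto u_z=W+t_z+\phi_z$ from $\mathcal P_\mu(\eta)$ to $H^1(\Omega)$ with*
$$\phi_z\in E_z,\qquad\|\phi_z\|\le C\varepsilon,\qquad|t_z|\le C\frac{\sigma^p}\mu.$$
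*The function $F_\mu(z):=J_\mu(u_z)$ is invariant under isometries of $\Omega$ and under relabeling of the bubbles. If $z$ is a critical point of $F_\mu$, then $u_z$ solves (1.1).*

We first invert the linearized operator on $E_z$. We then find $\phi$ for each given $t$, and finally choose $t$ so that the identity in (1.2) holds.

### 3.1. The linear part

Let $L_z:E_z\to E_z$ be the self-adjoint operator that represents, with respect to $\|\cdot\|$, the form
$$B(\phi,\psi):=J''(W)[\phi,\psi]=\int_\Omega\big(\nabla\phi\cdot\nabla\psi+\mu\phi\psi-pW^{p-1}\phi\psi\big).$$

**Lemma 3.2.** *For small $\eta$, the operator $L_z$ is invertible and $\|L_z^{-1}\|\le C$.*

*Proof.* By self-adjointness, it suffices to bound $L_z$ from below. Suppose there is a sequence of parameters with $\eta\to0$, and of functions $\phi\in E_z$ with $\|\phi\|=1$ and $\|L_z\phi\|\to0$. We omit the index of the sequence.

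*Step 1.* By (A.1), $B(\phi,1)=-p\int_\Omega W^{p-1}\phi\to0$. Integration by parts gives
$$B(\phi,Z_{il})=\int_{\partial\Omega}\phi\,\partial_\nu Z_{il}+\mu\int_\Omega\phi Z_{il}-p\int_\Omega(W^{p-1}-U_i^{p-1})Z_{il}\phi.$$
Moreover, $0\le(W^{p-1}-U_i^{p-1})U_i\le W^p-\sum_jU_j^p$. Thus (2.3) and (A.1)–(A.3) yield $B(\phi,Z_{il})\to0$. By (2.4), it follows that $B(\phi,\psi)\to0$ for every bounded sequence $\psi$ in $H^1(\Omega)$.

*Step 2.* Extend $\phi$ to a bounded sequence in $H^1(\mathbb R^n)$. Fix $i$, use the coordinates centered at $\xi_i$, and set $\hat\phi(y):=\delta_i^{(n-2)/2}\phi(\delta_iy)$. Along a subsequence, $\hat\phi\rightharpoonup v$ in $\mathcal D^{1,2}(\mathbb R^n)$ and $\hat\phi\to v$ in $L^2_{\rm loc}$.

The indicator functions of the rescaled domains converge almost everywhere to that of $\mathbb R^n_+$. Since $q\to0$, we also have $\delta_i^2W^{p-1}(\delta_iy)\to U^{p-1}(y)$ locally uniformly. Apply Step 1 to $\psi(x)=\delta_i^{-(n-2)/2}\chi(x/\delta_i)$, where $\chi\in C_c^\infty(\mathbb R^n)$. This gives
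$$\int_{\mathbb R^n_+}\big(\nabla v\cdot\nabla\chi-pU^{p-1}v\chi\big)=0.$$

The even reflection of $v|_{\mathbb R^n_+}$ therefore solves the linearized equation in $\mathbb R^n$. Being even in $y_n$, it is a combination of $\partial_\delta U_{\delta,0}|_{\delta=1},\partial_1U,\dots,\partial_{n-1}U$. The conditions $\int_\Omega Y_{il}\phi=0$ pass to the limit and force $v=0$ in $\mathbb R^n_+$.

*Step 3.* We have $\hat\phi^2\rightharpoonup v^2$ in $L^{n/(n-2)}(\mathbb R^n)$ and $U^{p-1}\in L^{n/2}(\mathbb R^n)$. Hence Step 2 gives $\int_\Omega U_i^{p-1}\phi^2\to0$ for each $i$. As $W^{p-1}\le\sum_iU_i^{p-1}$, we get $B(\phi,\phi)\ge1-o(1)$. This contradicts $\|L_z\phi\|\to0$. ∎

### 3.2. The correction of zero mean

**Lemma 3.3.** *There is $\varrho>0$ such that the following holds for small $\eta$. For $z\in\mathcal P_\mu(\eta)$ and $|t|<2\sigma$, there is a unique $\phi=\phi(z,t)\in E_z$ with $\|\phi\|\le\varrho$ for which $u=W+t+\phi$ satisfies*
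$$J'(u)[\psi]=c_0\int_\Omega\psi+\sum_{i,l}c_{il}\int_\Omega Y_{il}\psi\qquad\text{for all }\psi\in H^1(\Omega), \tag{3.1}$$
*with some real numbers $c_0,c_{il}$. The map $(z,t)\mapsto\phi$ is $C^1$, and*
$$\|\phi\|\le C\varepsilon,\qquad\|\partial_t\phi\|\le C,\qquad|c_{il}|\le C.$$

*Proof.* Equation (3.1) says that $J'(u)$ vanishes on $E_z$. Let $\mathcal G(\phi)\in E_z$ represent the restriction of $J'(W+t+\phi)$ to $E_z$. For $\psi\in E_z$,
$$J'(W+t)[\psi]=\int_{\partial\Omega}\psi\,\partial_\nu W+\mu\int_\Omega W\psi-\int_\Omega\big(f(W+t)-W^p\big)\psi-\int_\Omega\Big(W^p-\sum_iU_i^p\Big)\psi.$$
We have $|f(W+t)-W^p|\le C(W^{p-1}|t|+|t|^p)$ and $\sigma^p=\delta^{(n-2)/2}\le\delta^2$. Therefore (A.1), (A.2) and (A.4) give $\|\mathcal G(0)\|\le C\varepsilon$.

By (2.1), $\|D\mathcal G(\phi)-L_z\|\le C(|t|+\|\phi\|)^{p-1}$. For small $\varrho$ and $\eta$, the map $\phi\mapsto\phi-L_z^{-1}\mathcal G(\phi)$ thus sends the ball of radius $\varrho$ into itself with Lipschitz constant at most $1/2$. Its fixed point is the required $\phi$, and $\|\phi\|\le C\varepsilon$. Also, $D\mathcal G(\phi)$ has a uniformly bounded inverse.

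Equation (3.1) and the constraints defining $E_z$ form a $C^1$ system for $(\phi,c_0,c_{il})$. Its linearization is an isomorphism, because $D\mathcal G(\phi)$ is invertible and the constraints are independent. The implicit function theorem gives the $C^1$ dependence.

Differentiating in $t$ gives $\partial_t\phi\in E_z$ and $J''(u)[1+\partial_t\phi,\psi]=0$ for all $\psi\in E_z$. Hence $\|\partial_t\phi\|\le C$. Finally, $u$ is bounded in $H^1(\Omega)$, so testing (3.1) with $1$ and the $Z_{il}$ bounds the multipliers. ∎

### 3.3. The mean value. Proof of Proposition 3.1

The next lemma says that $\int_\Omega|u|^p$ is at most of the order of the contribution of the bubbles.

**Lemma 3.4.** *For small $\eta$, the function $u$ of Lemma 3.3 satisfies $|u|_p\le C\sigma$.*

*Proof.* By (3.1), $u$ is a weak solution of the Neumann problem $-\Delta u+\mu u=h+c_0$, where
$$h:=f(u)+\sum_{i,l}c_{il}Y_{il},\qquad|h|\le C(W^p+|t|^p+|\phi|^p).$$
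Since $(p-1)\frac n2=p+1$, Hölder's inequality gives $\big||\phi|^p\big|_s\le|\phi|_{p+1}^{p-1}|\phi|_p$. Now $\phi=(u-\bar u)-(W-\overline W)$. Lemma 2.1 and (A.1) therefore imply
$$|\phi|_p\le C|h|_s+C\sigma\le C\sigma+C\varepsilon^{p-1}|\phi|_p.$$
The last term can be absorbed, so $|\phi|_p\le C\sigma$. The claim follows from $|W|_p\le C\sigma$ and $|t|<2\sigma$. ∎

*Proof of Proposition 3.1.* Let $G(z,t):=J(W+t+\phi(z,t))$. Since $\partial_t\phi\in E_z$,
$$\Theta(z,t):=\partial_tG=J'(u)[1]=\mu\int_\Omega u-\int_\Omega f(u).$$
Lemmas 3.3 and 3.4, together with (A.1), give
$$\Theta=\mu|\Omega|t+O(\sigma^p)=\mu\big(|\Omega|t+O(\kappa\sigma)\big).$$
They also give $\big|\int_\Omega f'(u)(1+\partial_t\phi)\big|\le p|u|_p^{p-1}|1+\partial_t\phi|_p\le C\sigma^{p-1}$, and so
$$\partial_t\Theta=\mu|\Omega|-\int_\Omega f'(u)(1+\partial_t\phi)=\mu\big(|\Omega|+O(\kappa)\big).$$

For small $\eta$, the function $\Theta(z,\cdot)$ is thus strictly increasing and has exactly one zero $t_z$, which lies in $(-\sigma,\sigma)$. This zero is $C^1$ in $z$ and satisfies $|t_z|\le C\sigma^p/\mu$. Set $\phi_z:=\phi(z,t_z)$. The invariance of $F_\mu$ follows from the uniqueness of $\phi$ and $t_z$.

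It remains to consider critical points. Let $c:=\max_{i,l}|c_{il}|$. Taking $\psi=1$ in (3.1) and using $\Theta=0$ gives $|c_0|\le C\sigma^pc$. Differentiating the constraints at fixed $t$, and using (2.3), gives
$$\int_\Omega D_{jl'}\phi=0,\qquad\int_\Omega Y_{il}\,D_{jl'}\phi=-\int_\Omega(D_{jl'}Y_{il})\,\phi=O(\varepsilon).$$
Since $\partial_tG=0$ at $t_z$, these identities and (A.5) yield
$$D_{jl'}F_\mu=J'(u_z)[Z_{jl'}+D_{jl'}\phi]=\gamma_{l'}c_{jl'}+o(1)\,c,\qquad\gamma_{l'}>0.$$
At a critical point this forces $c=0$, and then $c_0=0$. Thus $J'(u_z)=0$. Since $u_z\ne0$, it solves (1.1). ∎

Note that $|t_z|\le C\kappa\sigma$, and therefore
$$\|u_z-W\|_{H^1}=o(1),\qquad\int_\Omega|u_z|^{p+1}=\frac{k\,\mathfrak A}2+o(1). \tag{3.2}$$

## 4. Expansion of the reduced functional

The energy density of $U$ is
$$e(y):=\frac12|\nabla U|^2-\frac{U^{p+1}}{p+1}=\frac{\alpha_n^2(n-2)^2}2\,\frac{|y|^2-1}{(1+|y|^2)^n}.$$
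For $j=2,4$, let $M_j:=\int_{\mathbb R^{n-1}}|y'|^je(y',0)\,dy'$. These integrals converge because $j<n-1$. They are positive, since the substitution $r\mapsto1/r$ on $(0,1)$ gives
$$\int_0^\infty\frac{r^{j+n-2}(r^2-1)}{(1+r^2)^n}\,dr=\int_1^\infty(r^j-r^{-j})\frac{r^{n-2}(r^2-1)}{(1+r^2)^n}\,dr>0.$$
Define the positive constants
$$\mathfrak a:=\frac12\int_{\mathbb R^n_+}U^2,\qquad\mathfrak b:=\frac{M_2}2,\qquad\mathfrak c:=\frac{M_4}{8(n^2-1)},\qquad\mathfrak d:=\alpha_n\int_{\mathbb R^n_+}U^p.$$

**Theorem 4.1.** *If $z\in\mathcal P_\mu(\eta)$ and $\delta_1=\dots=\delta_k=\delta$, then*
$$F_\mu(z)=\frac{k\,\mathfrak A}{2n}+\sum_i\Big(\mathfrak a\mu\delta^2-\mathfrak bH(\xi_i)\delta-\mathfrak cT(\xi_i)\delta^3\Big)-\mathfrak d\sum_{i<j}\Big(\frac\delta{|\xi_i-\xi_j|}\Big)^{n-2}+\mathcal R,$$
*where*
$$\mathcal R=O\Big(\delta^2\sum_i|\mathrm{II}(\xi_i)|^2+d\,q^{n-2}\Big)+o(1)\big(\mu\delta^2+q^{n-2}\big).$$

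The proof rests on three lemmas. The first removes $t_z$ and $\phi_z$.

**Lemma 4.2.** *We have $F_\mu(z)=J(W)+O(\varepsilon^2+\delta^{n-2}/\mu)$.*

*Proof.* The proof of Lemma 3.3 shows that $J'(W+t_z)[\phi_z]=O(\varepsilon^2)$. Since $J''$ is bounded on bounded sets, $F_\mu(z)=J(W+t_z)+O(\varepsilon^2)$. Moreover, by (A.1),
$$|J(W+t_z)-J(W)|\le C\Big(\mu t_z^2+\mu|t_z|\int_\Omega W+|t_z|\int_\Omega(W^p+|t_z|^p)\Big)\le C\frac{\sigma^{2p}}\mu=C\frac{\delta^{n-2}}\mu.$$
∎

### 4.1. The energy of one bubble

**Lemma 4.3.** *Uniformly in $\xi\in\partial\Omega$,*
$$J(U_{\delta,\xi})=\frac{\mathfrak A}{2n}+\mathfrak a\mu\delta^2-\mathfrak bH(\xi)\delta-\mathfrak cT(\xi)\delta^3+O\big(|\mathrm{II}(\xi)|^3\delta^3+\delta^4+\mu\delta^3\big).$$

*Proof.* Use the coordinates centered at $\xi$, and write $g=g_\xi$ and $e_\delta(x)=\delta^{-n}e(x/\delta)$. We repeatedly use
$$\int_{\mathbb R^{n-1}}\frac{|x'|^j\,dx'}{(\delta+|x'|)^b}=C\delta^{n-1+j-b}\qquad\text{if }b>n-1+j. \tag{4.1}$$

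The integral of $|e_\delta|$ outside the coordinate cylinder is $O(\delta^{n-2})$, and $\int_{\mathbb R^n_+}e=\mathfrak A/(2n)$. Hence
$$\int_\Omega e_\delta=\frac{\mathfrak A}{2n}-\int_{|x'|<r_0}\int_0^{g(x')}e_\delta\,dx_n\,dx'+O(\delta^{n-2}).$$

The function $e_\delta$ is even in $x_n$, and $|\partial_n^2e_\delta|\le C\delta^{n-2}(\delta+|x'|)^{-2n}$. Therefore
$$\int_0^{g(x')}e_\delta\,dx_n=g(x')e_\delta(x',0)+O\Big(\frac{\delta^{n-2}|g(x')|^3}{(\delta+|x'|)^{2n}}\Big).$$
Since $|g|^3\le C(|\mathrm{II}(\xi)|^3|x'|^6+|x'|^7)$ and $n\ge7$, formula (4.1) shows that this remainder contributes $O(|\mathrm{II}(\xi)|^3\delta^3+\delta^4)$.

By Taylor's formula, the mean of $g$ over the sphere $\{|x'|=r\}$ is
$$\frac{\Delta g(0)}{2(n-1)}r^2+\frac{\Delta^2g(0)}{8(n-1)(n+1)}r^4+O(r^5)=\frac{H(\xi)}2r^2+\frac{T(\xi)}{8(n^2-1)}r^4+O(r^5).$$
The function $e_\delta(x',0)$ is radial and bounded in absolute value by $C\delta^{n-2}(\delta+|x'|)^{2-2n}$. By (4.1), the term $O(r^5)$ contributes $O(\delta^4)$. Extending the other two integrals to $\mathbb R^{n-1}$ costs $O(\delta^{n-2})$. Thus
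$$\int_{|x'|<r_0}g(x')e_\delta(x',0)\,dx'=\mathfrak bH(\xi)\delta+\mathfrak cT(\xi)\delta^3+O(\delta^4).$$

The same comparison with the half-space, using only $|g|\le C|x'|^2$, gives $\frac12\int_\Omega U_{\delta,\xi}^2=\mathfrak a\delta^2+O(\delta^3)$. Adding these expansions proves the lemma. ∎

### 4.2. The interaction

**Lemma 4.4.** *If all the scales equal $\delta$, then*
$$J(W)-\sum_iJ(U_i)=-\mathfrak d\sum_{i<j}\Big(\frac\delta{|\xi_i-\xi_j|}\Big)^{n-2}+\big(O(d)+o(1)\big)q^{n-2}.$$

*Proof.* Let $B_i:=\Omega\cap B(\xi_i,d/2)$. Outside $B_i$, the integral of $U_i^{p+1}$ is $O(q^n)$. For $j\ne i$, the quantity
$$\Big(\frac{|\xi_i-\xi_j|}\delta\Big)^{n-2}\delta^{\frac{n-2}2}U_j(\xi_i+\delta y)$$
is bounded for $|y|\le1/(2q)$, and it tends to $\alpha_n$ pointwise as $q\to0$. Dominated convergence gives
$$\int_{B_i}U_i^pU_j=\mathfrak d\Big(\frac\delta{|\xi_i-\xi_j|}\Big)^{n-2}+o(1)q^{n-2}. \tag{4.2}$$
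The integral of $U_i^pU_j$ over $B_j$ is $O(q^n)$, because there $U_i^p\le C\delta^{(n+2)/2}d^{-n-2}$ and $\int_{B_j}U_j\le C\delta^{(n-2)/2}d^2$. The integral over $\Omega\setminus(B_i\cup B_j)$ is $O(q^n)$ by Hölder's inequality.

Next, (A.3) and the bound $U_i\le C\delta^{(n-2)/2}|x-\xi_i|^{2-n}$ imply
$$\int_{\partial\Omega}U_j|\partial_\nu U_i|+\mu\int_\Omega U_iU_j\le C\delta^{n-2}(d^{3-n}+d^{4-n})\le Cd\,q^{n-2}.$$
After an integration by parts, $\int_\Omega(\nabla U_i\cdot\nabla U_j+\mu U_iU_j)$ therefore equals the right-hand side of (4.2) plus $O(dq^{n-2})$.

On $B_i$, the function $V_i:=\sum_{j\ne i}U_j$ satisfies $V_i\le CU_i$ and $V_i\le C\delta^{(n-2)/2}d^{2-n}$. Hence
$$\int_{B_i}\big|W^{p+1}-U_i^{p+1}-(p+1)U_i^pV_i\big|\le C\int_{B_i}U_i^{p-1}V_i^2\le Cq^n.$$
It follows that
$$\frac1{p+1}\int_\Omega\Big(W^{p+1}-\sum_iU_i^{p+1}\Big)=\sum_{i\ne j}\int_{B_i}U_i^pU_j+O(q^n).$$
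Each unordered pair occurs once in the quadratic part of $J$ and twice in this sum. This gives the claim. ∎

*Proof of Theorem 4.1.* Combine Lemmas 4.2–4.4, noting that $\varepsilon^2\le C(\delta^2\sum_i|\mathrm{II}(\xi_i)|^2+\delta^4+q^{n+2})$. We have $2\ge\frac{2(n-2)}{n+2}$ and, since $n\ge6$, also $n-4\ge\frac{4(n-2)}{n+2}$. Therefore
$$\delta^4\le\kappa\,\mu\delta^2,\qquad\frac{\delta^{n-2}}\mu\le\kappa^2\mu\delta^2.$$
These terms and $\mu\delta^3$ are all $o(1)\mu\delta^2$. ∎

## 5. Proofs of the main theorems

**Proof of Theorem 1.1.** Take $k=1$ and $\bar\mu=1$. By conditions 1 and 2, $\mathrm{II}=0$ on $K$. By (2.2) and condition 3,
$$T_0:=\min_KT=(n-1)\min_K\Delta_{\partial\Omega}H>0.$$
The function $\Psi(\lambda):=\mathfrak a\lambda^2-\mathfrak cT_0\lambda^3$ has a unique maximum point on $(0,\infty)$, namely
$$\lambda_*:=\frac{2\mathfrak a}{3\mathfrak cT_0}. \tag{5.1}$$

Let $\delta=\lambda\mu$ with $\lambda\in I:=[\lambda_*/2,2\lambda_*]$. Then $\kappa\le C\mu^{\frac{n-6}{n+2}}\to0$, so these parameters are admissible for small $\mu$. On $N$ we have $\delta^2|\mathrm{II}|^2\le C\delta\cdot H\delta$. Theorem 4.1 therefore gives, uniformly on $I\times N$ as $\mu\to0$,
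$$F_\mu(\lambda\mu,\xi)=\frac{\mathfrak A}{2n}+\mu^3\big(\mathfrak a\lambda^2-\mathfrak cT(\xi)\lambda^3+o(1)\big)-\big(\mathfrak b+o(1)\big)H(\xi)\lambda\mu. \tag{5.2}$$

Let $(\lambda_\mu,\xi_\mu)$ maximize the left-hand side over $I\times N$. Comparison with $(\lambda_*,\xi_0)$, where $\xi_0\in K$ and $T(\xi_0)=T_0$, shows that the maximum is at least
$$\frac{\mathfrak A}{2n}+\mu^3\big(\Psi(\lambda_*)+o(1)\big).$$
As $H\ge0$ on $N$, (5.2) implies $H(\xi_\mu)=O(\mu^2)$. Hence any limit point $(\bar\lambda,\bar\xi)$ has $\bar\xi\in K$, and
$$\Psi(\bar\lambda)\ge\mathfrak a\bar\lambda^2-\mathfrak cT(\bar\xi)\bar\lambda^3\ge\Psi(\lambda_*).$$
Thus $\bar\lambda=\lambda_*$.

For small $\mu$, the maximum point is therefore interior, so it is a critical point of $F_\mu$. Proposition 3.1 and (3.2) give a solution with the stated properties. It is not constant, since $\int_\Omega|\nabla u_\mu|^2\to\mathfrak A/2$. ∎

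**Proof of Corollary 1.2.** The condition $H>0$ is stable under small $C^2$ perturbations, and it implies (LN) by [DRW, Theorem 2].

Conversely, suppose that $H(P)=0$. Convexity gives $\mathrm{II}(P)=0$. Assume $0\in\Omega$, and let $\omega$ be the Minkowski functional of $\Omega$, which is convex and is smooth away from $0$. For small $\tau>0$, the sets
$$\Omega^\tau:=\{x:\ \omega(x)+\tau|x-P|^4<1\}$$
are smooth strictly convex domains, and they converge to $\Omega$ in $C^\infty$ as $\tau\to0$.

The defining function of $\Omega^\tau$ agrees with $\omega$ to second order at $P$. So $P\in\partial\Omega^\tau$, and the mean curvature $H^\tau$ vanishes there. The Hessian of the defining function is at least $4\tau|x-P|^2\,\mathrm{Id}$, so
$$H^\tau(x)\ge c_\tau|x-P|^2\quad\text{on }\partial\Omega^\tau,\qquad c_\tau>0.$$
Hence $P$ is the only zero of $H^\tau$, and the Laplacian of $H^\tau$ is positive at $P$. By Theorem 1.1 with $K=\{P\}$, property (LN) fails in $\Omega^\tau$. ∎

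**Proof of Theorem 1.3.** Let $m\in\{2,3\}$ and $\alpha:=2m-2$. Near $-e_n$, the boundary of $\Omega_m$ is the graph $x_n=-\sqrt{1-\rho^{2m}}$, where $\rho=|x'|$. As $\rho\to0$,
$$H=h_0\rho^\alpha(1+o(1)),\qquad|\mathrm{II}|=O(\rho^\alpha),\qquad T=O(\rho^{\alpha-2}),\qquad h_0:=\frac{m(2m+n-3)}{n-1}. \tag{5.3}$$
For $m=3$, the bound on $T$ holds because $T$ is smooth, rotationally invariant and zero at $-e_n$. For $m=2$ and $k=1$, Theorem 1.1 applies with $K=\{-e_n\}$. From now on let $k\ge2$ and $\bar\mu=1$.

*Step 1: symmetric configurations.* Let $R$ be the rotation by $2\pi/k$ in the $(x_1,x_2)$-plane, and set
$$\xi_i(\rho):=R^{i-1}\big(\rho,0,\dots,0,-\sqrt{1-\rho^{2m}}\big),\qquad z(\delta,\rho):=(\delta,\xi_i(\rho))_{i=1}^k.$$
Let $\Gamma$ be the finite group generated by $R$ and the reflections $x_l\mapsto-x_l$ for $2\le l\le n-1$. Each element of $\Gamma$ permutes the points $\xi_i(\rho)$. Let it act on $z$ by moving the centers and relabeling the bubbles by this permutation.

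The function $F_\mu$ is $\Gamma$-invariant. Near $z(\delta,\rho)$, the fixed points of the action are exactly the configurations $z(\delta',\rho')$. At a fixed point, $dF_\mu$ takes the same value on a vector and on its $\Gamma$-average, and the latter is tangent to the fixed set. Thus a critical point of $(\delta,\rho)\mapsto F_\mu(z(\delta,\rho))$ is a critical point of $F_\mu$.

*Step 2: the scales.* Put $D:=\alpha(n-4)-(n-2)$, which is positive, and
$$\hat\delta:=\mu^{\frac{\alpha+n-2}D},\qquad\hat\rho:=\mu^{\frac{n-3}D}.$$
These satisfy
$$\mu\hat\delta^2=\hat\rho^\alpha\hat\delta=(\hat\delta/\hat\rho)^{n-2}.$$
Let $\delta=\lambda\hat\delta$ and $\rho=\theta\hat\rho$, with $(\lambda,\theta)$ in a compact subset of $(0,\infty)^2$. Then $d\to0$ and $q\to0$ as $\mu\to0$.

If $m=2$, then $D=n-6$ and $\hat\delta=\mu^{n/(n-6)}\le\mu$, so $\kappa\to0$. If $m=3$, then $D=3n-14$ and $\kappa\le C\mu^{(10-n)/(3n-14)}$, which tends to zero for $n\le9$. In both cases the configurations are admissible.

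By (5.3),
$$\delta^3T(\xi_i)=O(q^2\rho^\alpha\delta)=o(\mu\hat\delta^2),\qquad\delta^2|\mathrm{II}(\xi_i)|^2=O\big((\rho^\alpha\delta)^2\big)=o(\mu\hat\delta^2).$$
Theorem 4.1 now gives, locally uniformly in $(\lambda,\theta)$,
$$F_\mu(z(\lambda\hat\delta,\theta\hat\rho))=\frac{k\,\mathfrak A}{2n}+\mu\hat\delta^2\big(\Phi(\lambda,\theta)+o(1)\big),$$
where
$$\Phi(\lambda,\theta):=k\mathfrak a\lambda^2-k\mathfrak bh_0\theta^\alpha\lambda-\mathfrak d_k\Big(\frac\lambda\theta\Big)^{n-2},\qquad\mathfrak d_k:=\mathfrak d\sum_{i<j}\Big(2\sin\frac{\pi(j-i)}k\Big)^{2-n}.$$

*Step 3: a maximum point.* For fixed $\lambda$, the function $\Phi(\lambda,\cdot)$ has a unique maximum point, which is a constant multiple of $\lambda^{(n-3)/(\alpha+n-2)}$. The maximum value is
$$k\mathfrak a\lambda^2-c\lambda^\beta,\qquad c>0,\qquad\beta=1+\frac{\alpha(n-3)}{\alpha+n-2}=2+\frac D{\alpha+n-2}>2.$$
Hence $\Phi$ has a unique global maximum point in $(0,\infty)^2$. On a fixed compact neighborhood of that point, the reduced functional has an interior maximum for small $\mu$. Step 1, Proposition 3.1 and (3.2) complete the proof. ∎

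**Proof of Theorem 1.4.** Define
$$Q(\rho):=\int_0^\rho(\rho-r)\,e^{-1/r}\big(2+\sin r^{-2}\big)\,dr,\qquad\Omega:=\{x:\ Q(|x'|)+x_n^2<1\}.$$
The function $Q$ is smooth, increasing, strictly convex and unbounded on $[0,\infty)$, and it vanishes to infinite order at $0$. Thus $\Omega$ is smooth, bounded and strictly convex.

Near $-e_n$, the boundary is the graph of $g(\rho)=-\sqrt{1-Q(\rho)}$. Its principal curvatures are $g''(1+g'^2)^{-3/2}$ and, with multiplicity $n-2$, $\rho^{-1}g'(1+g'^2)^{-1/2}$. Since $0\le Q'(\rho)\le3\rho^2e^{-1/\rho}$, we obtain
$$H=\frac{e^{-1/\rho}(2+\sin\rho^{-2})}{2(n-1)}\,(1+o(1))\qquad\text{as }\rho\to0.$$

For large $j$, set
$$N_j:=\Big\{\xi\in\partial\Omega:\ \xi_n<0,\ \ 2\pi j-\tfrac\pi2\le|\xi'|^{-2}\le2\pi j+\tfrac{3\pi}2\Big\},\qquad h_j:=\max_{N_j}H.$$
On $N_j$ we have $1/\rho=\sqrt{2\pi j}+o(1)$. Consequently,
$$0<h_j\to0,\qquad\max_{N_j}|\mathrm{II}|\to0,\qquad H\le\big(\tfrac13+o(1)\big)h_j\ \text{ on }\partial N_j.$$

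Fix $\mu>0$, and take $k=1$, $\bar\mu=\mu$ and $\lambda_0:=\mathfrak b/(2\mathfrak a\mu)$. Let $\delta=\lambda h_j$ with $\lambda\in I:=[\lambda_0/2,2\lambda_0]$. Then $\kappa\to0$ as $j\to\infty$, and Theorem 4.1 gives, uniformly on $I\times N_j$,
$$F_\mu(\lambda h_j,\xi)=\frac{\mathfrak A}{2n}+h_j^2\Big(\mathfrak a\mu\lambda^2-\mathfrak b\lambda\frac{H(\xi)}{h_j}+o(1)\Big).$$

On $I\times[0,1]$, the function $(\lambda,\theta)\mapsto\mathfrak a\mu\lambda^2-\mathfrak b\lambda\theta$ attains its minimum only at $(\lambda_0,1)$. Hence minimizers $(\lambda_j,\xi_j)$ of the reduced functional over $I\times N_j$ satisfy $\lambda_j\to\lambda_0$ and $H(\xi_j)/h_j\to1$. They are therefore interior for large $j$.

Proposition 3.1 gives solutions $u_j$, and (3.2) gives $\int_\Omega u_j^{p+1}\to\mathfrak A/2$. Since $u_j$ is close in $H^1$ to a bubble whose scale tends to zero, $\max u_j\to\infty$. ∎

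## 6. Open problems

The results above show that (LN) can fail in convex domains, but they do not classify the domains in which it holds. We point out three questions.

1. Which real-analytic convex domains of dimension $n\ge7$ satisfy (LN)? The first cases not covered here are $\Omega_3$ with $n\ge10$ and $\Omega_m$ with $m\ge4$.
2. In a convex domain without symmetry, does every nondegenerate zero of $H$ carry clusters with any number of bubbles?
3. Can the conclusion of Theorem 1.4 hold in a real-analytic domain?

## Appendix A. Estimates for bubbles

**Lemma A.1.** *Let $z\in\mathcal P_\mu(\eta)$ with $\eta$ small, and let $s$ be as in Lemma 2.1. Then*
$$|W|_1+|W|_p^p\le C\sigma^p,\qquad|W|_\ell+|W^{p-1}|_\ell\le C\delta^2,\qquad|W^p|_s\le C\sigma, \tag{A.1}$$
$$\Big|W^p-\sum_iU_i^p\Big|_\ell\le Cq^{\frac{n+2}2}, \tag{A.2}$$
$$|\partial_\nu U_i|+|\partial_\nu Z_{il}|\le CU_i\ \text{ on }\partial\Omega,\qquad\|U_i\|_{L^{\ell_\partial}(\partial\Omega)}\le C\delta, \tag{A.3}$$
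$$\|\partial_\nu U_i\|_{L^{\ell_\partial}(\partial\Omega)}\le C\big(|\mathrm{II}(\xi_i)|\delta+\delta^2\big). \tag{A.4}$$
*Moreover, there are constants $\gamma_l>0$ such that*
$$\int_\Omega Y_{il}Z_{jl'}=\begin{cases}\gamma_l+o(1)&\text{if }(i,l)=(j,l'),\\ o(1)&\text{otherwise.}\end{cases} \tag{A.5}$$

*Proof.* **(A.1).** Scaling gives
$$\int_\Omega U_i^r\le\begin{cases}C\delta^{r(n-2)/2}&\text{if }0<r<\frac n{n-2},\\ C\delta^{n-r(n-2)/2}&\text{if }r>\frac n{n-2}.\end{cases}$$
Since $n>6$, the exponents $1$ and $(p-1)\ell$ fall in the first case, while $p$, $\ell$ and $ps$ fall in the second. For the last bound, note that $\frac ns-\frac{n+2}2=\frac{n-2}{2p}$.

**(A.2).** Consider the part of $\Omega$ where $\xi_i$ is the nearest center. There $U_j\le CU_i$ and $U_j\le C\delta^{(n-2)/2}d^{2-n}$ for $j\ne i$, and
$$0\le W^p-\sum_jU_j^p\le CU_i^{p-1}\sum_{j\ne i}U_j.$$
For $|x-\xi_i|\le d$, the right-hand side is at most $C\delta^{(n+2)/2}d^{2-n}|x-\xi_i|^{-4}$. For $|x-\xi_i|\ge d$, it is at most $CU_i^p$. Since $4\ell<n$, both bounds have $L^\ell$ norm $O(q^{(n+2)/2})$ on the respective regions.

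**(A.3) and (A.4).** For $x\in\partial\Omega$ and $r=|x-\xi_i|$,
$$\partial_\nu U_i=-(n-2)\,U_i\,\frac{(x-\xi_i)\cdot\nu(x)}{\delta_i^2+r^2}.$$
The graph representation gives
$$|(x-\xi_i)\cdot\nu(x)|\le C\big(|\mathrm{II}(\xi_i)|r^2+r^3\big),\qquad|\tau_l(\xi_i)\cdot\nu(x)|\le Cr.$$
The pointwise bounds in (A.3) follow from these inequalities, after applying $D_{il}$ to the formula for $\partial_\nu U_i$. For $n>2j$, the function $\delta^{(n-2)/2}(\delta+r)^{j-n}$ has $L^{\ell_\partial}(\partial\Omega)$ norm $O(\delta^{j-1})$. The cases $j=2$ and $j=3$ give the two norm estimates.

**(A.5).** If $i=j$, rescale at $\xi_i$ and use dominated convergence. The limit is an integral over $\mathbb R^n_+$. It is positive for $l=l'$, and it vanishes for $l\ne l'$ by oddness in a tangential variable.

If $i\ne j$, the integral is bounded by $C\int_\Omega U_i^pU_j$. Splitting $\Omega$ into $\Omega\cap B(\xi_i,d/2)$ and its complement, and applying Hölder's inequality on each part, bounds this by $Cq^{(n-2)/2}$. ∎

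## References

- [AM] Adimurthi, G. Mancini, *The Neumann problem for elliptic equations with critical nonlinearity*, in Nonlinear Analysis, Scuola Norm. Sup. Pisa (1991), 9–25.
- [ADN] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959).
- [BM] M. Berti, A. Malchiodi, *Non-compactness and multiplicity results for the Yamabe problem on $S^n$*, J. Funct. Anal. 180 (2001).
- [BE] G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
- [C] P. Cherrier, *Problèmes de Neumann non linéaires sur les variétés riemanniennes*, J. Funct. Anal. 57 (1984).
- [DRW] O. Druet, F. Robert, J. Wei, *The Lin–Ni's problem for mean convex domains*, Mem. Amer. Math. Soc. 218 (2012), no. 1027.
- [LN] C.-S. Lin, W.-M. Ni, *On the diffusion coefficient of a semilinear Neumann problem*, Lecture Notes in Math. 1340, Springer (1988).
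- [LNT] C.-S. Lin, W.-M. Ni, I. Takagi, *Large amplitude stationary solutions to a chemotaxis system*, J. Differential Equations 72 (1988).
- [LWW] C.-S. Lin, L. Wang, J. Wei, *Bubble accumulations in an elliptic Neumann problem with critical Sobolev exponent*, Calc. Var. Partial Differential Equations 30 (2007).
- [PST] A. Pistoia, A. Saldaña, H. Tavares, *Existence of solutions to a slightly supercritical pure Neumann problem*, arXiv:2209.02113.
- [RW] O. Rey, J. Wei, *Arbitrary number of positive solutions for an elliptic problem with critical nonlinearity*, J. Eur. Math. Soc. 7 (2005).
- [WWY1] L. Wang, J. Wei, S. Yan, *A Neumann problem with critical exponent in nonconvex domains and Lin–Ni's conjecture*, Trans. Amer. Math. Soc. 362 (2010).
- [WWY2] L. Wang, J. Wei, S. Yan, *On Lin–Ni's conjecture in convex domains*, Proc. Lond. Math. Soc. 102 (2011).
- [WZ] X.-J. Wang, X. Zhang, *Infinitely many positive solutions to the critical Neumann problem by minimax principle*, arXiv:2612.40187.
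- [WXY] J. Wei, B. Xu, W. Yang, *On Lin–Ni's conjecture in dimensions four and six*, Sci. Sin. Math. 49 (2019), 281–306.
- [WY] J. Wei, S. Yan, *Arbitrary many boundary peak solutions for an elliptic Neumann problem with critical growth*, J. Math. Pures Appl. 88 (2007).
- [YZ] H. Yang, X. Zhang, *On the critical Lin–Ni conjecture*, arXiv:2612.29019.
- [Z] M. Zhu, *Uniqueness results through a priori estimates, I. A three dimensional Neumann problem*, J. Differential Equations 154 (1999).
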